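\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathbf n}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{Area}

\title[Classification of Convex $\lambda$-Hypersurfaces]{Classification of Noncollapsed Convex $\lambda$-Hypersurfaces for Small $\lambda$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
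For small $\lambda<0$ we classify the closed convex $\lambda$-hypersurfaces in $\R^{n+1}$ that are not close to a double plane, assuming neither symmetry nor a diameter bound. Up to rotation there are exactly $n$ of them: the round sphere, and one $O(k+1)\times O(n-k)$-invariant oval for each $1\le k\le n-1$. As applications, we find the sharp asymptotics of the threshold in Sun's rigidity theorem, and we show that for small $\lambda<0$ a centrally symmetric convex $\lambda$-hypersurface that is stable under symmetric variations is a round cylinder.
\end{abstract}

\maketitle

\section{Introduction}

A hypersurface $\Sigma^n\subset\R^{n+1}$ with unit normal $\n$ and mean curvature $H=\operatorname{div}\n$ is called a {\bf $\lambda$-hypersurface} if
\begin{equation}\label{eq}
H=\ip{x}{\n}+\lambda .
\end{equation}
This is the Euler--Lagrange equation of the isoperimetric problem for the weight $e^{-|x|^2/2}$. Its solutions with $\lambda=0$ are the self-shrinkers. We call $\Sigma$ {\bf convex} if it is the smooth boundary of a closed convex set $\Omega$, and then $\n$ points outward. The basic examples are the {\bf round cylinders} $S^k(r)\times\R^{n-k}$ with $k/r-r=\lambda$ and $0\le k\le n$.

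For $\lambda\ge0$ every closed convex solution is a round sphere, by Huisken \cite{Hui} and Heilman \cite{Hei1}. For $\lambda<0$ this fails already for curves, as Chang \cite{Cha} discovered. Sun \cite{Sun} proved that in $\R^3$ rigidity persists for $\lambda>\delta_D$ if the diameter is at most $D$, where $\delta_D<0$, and he asked for more information about $\delta_D$. Cheng, Lai and Wei \cite{CLW} then found a non-round convex solution of revolution for every $-2/\sqrt{n+2}<\lambda<0$. So the diameter bound cannot be dropped, and the problem becomes one of classification. Our main theorem solves it for small $\lambda$, away from the double plane.

\begin{theorem}\label{main}
For each $n\geq1$ there is $\delta=\delta(n)>0$ such that the following holds for $-\delta<\lambda<0$.
\begin{enumerate}
\item For each $1\le k\le n-1$ there is a closed, strictly convex $\lambda$-hypersurface $\cO_k(\lambda)\subset\R^{k+1}_z\times\R^{n-k}_y$ invariant under $O(k+1)\times O(n-k)$. As $\lambda\to0$, it converges smoothly on compact sets to $S^k(\sqrt k)\times\R^{n-k}$, and its image under $(z,y)\mapsto(z,\sqrt{|\lambda|}\,y)$ converges in the Hausdorff distance to the ellipsoid
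\[\frac{|z|^2}{k}+\frac{|y|^2}{2\sqrt k}=1 .\]
\item Every closed convex $\lambda$-hypersurface $\Sigma\subset\R^{n+1}$ with $\dist(0,\Sigma)\ge\frac12$ is either the round sphere or a rotation of exactly one $\cO_k(\lambda)$.
\end{enumerate}
\end{theorem}

We call a convex solution {\bf collapsed} if $\dist(0,\Sigma)<\frac12$. The value $\frac12$ plays no special role: as $\lambda\to0$, closed collapsed solutions converge to a hyperplane with multiplicity two (Proposition \ref{dichotomy}). This is the second alternative in Sun's compactness theorem, and Chang's curves show that it occurs. Apart from hyperplanes, noncompact convex solutions are products of closed ones with Euclidean spaces (Lemma \ref{split}), so Theorem \ref{main} lists all the noncollapsed ones too. By a theorem of Lee \cite{Lee}, ``convex'' in part (2) may be weakened to ``embedded and mean convex''.

The next two theorems cover the collapsed solutions as well. Let $\delta_D$ be the supremum of those $\lambda$ for which $\R^{n+1}$ contains a non-round closed convex $\lambda$-hypersurface of diameter at most $D$.

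\begin{theorem}\label{threshold}
For every $n\ge2$, we have $\lim_{D\to\infty}D^2\delta_D=-8$.
\end{theorem}

In the normalization $H=\frac12\ip x\n+\lambda$ of \cite{Sun}, the limit is $-8\sqrt2$.

We say that $\Sigma=-\Sigma$ is {\bf symmetrically stable} if the second variation of Gaussian area is nonnegative for all even, compactly supported variations that preserve Gaussian volume.

\begin{theorem}\label{stable}
For each $n\ge1$ there is $\delta(n)>0$ such that, for $-\delta(n)<\lambda<0$, every symmetrically stable convex $\lambda$-hypersurface in $\R^{n+1}$ is a round cylinder.
\end{theorem}

\subsection{The Symmetric Gaussian Problem}
Without a symmetry constraint, only hyperplanes are stable \cite{MR}. Barthe \cite{Bar} asked which symmetric sets have least Gaussian perimeter for a given Gaussian volume. The conjectured minimizers are bounded by round cylinders \cite{Hei1}. In Heilman's stability analysis \cite{Hei2}, the case left open is that of convex solutions with $\lambda<0$. Milman \cite{Mil} recently proved that all noncircular closed embedded solutions in the plane are unstable. Using work of Barchiesi, Cagnetti and Julin \cite{BCJ}, he deduced the planar conjecture. Theorem \ref{stable} settles Heilman's remaining case in every dimension when $|\lambda|$ is small.

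Our results have two limits. First, $\delta(n)$ comes from a compactness argument and is not explicit. A minimizer need not have $|\lambda|<\delta(n)$, so we do not prove the symmetric Gaussian conjecture. Second, we estimate the collapsed solutions and show that the non-cylindrical symmetric ones are unstable, but we do not classify them.

\subsection{Ingredients of the Proof}
Theorem \ref{main} is an elliptic counterpart of the uniqueness theorems for ancient ovals of mean curvature flow, due to Angenent, Daskalopoulos and \v Se\v sum \cite{ADS} and to Du and Haslhofer \cite{DH1}. As in those papers, and in the rigidity theorem for cylinders \cite{CIM}, the cylinder has Jacobi fields that are quadratic in $y$, and their self-interaction decides the outcome. The main difficulty is that the solutions have diameter of order $|\lambda|^{-1/2}$ and very large curvature at their tips, where they look nothing like the cylinder.

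We never analyze the tips in the uniqueness proof. Instead we find an explicit supersolution of the linearized operator on the whole part of $\Sigma$ outside a fixed ball (Lemma \ref{barrier}). It has polynomial growth and needs only convexity and a lower bound for $H$. Equation \eqref{eq} is convex in the support function, so this barrier also controls the difference of two solutions.

The second ingredient is an exact integral identity coming from the rotation Jacobi fields (Lemma \ref{integral}). It forces every flat direction of the limit cylinder to bend with curvature asymptotic to $|\lambda|/2$. This plays the role of the spectral quantization in \cite{DH2}.

Existence is proved by shooting, as in \cite{CLW}. The vector-valued test function that we use for collapsed solutions is of the kind introduced in projective space in \cite{dCRR,Via}; linear deformations are also the tool in \cite{Mil}.

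\subsection{Organization of the Paper}
Section 2 treats the linearized operator and the barrier. Section 3 describes the limits as $\lambda\to0$ and the first correction to a cylindrical limit. Section 4 proves uniqueness, and Section 5 proves existence and completes the proof of Theorem \ref{main}. Section 6 contains the two applications.

\section{Linearized Operator}

Throughout, $\Sigma=\partial\Omega$ is convex and $\tau=-\lambda\in(0,\frac18]$. We write $h=\ip x\n$, $x_a=\ip xa$ and $\n_a=\ip\n a$. The second fundamental form is $A=\nabla\n$, and $A(a,b)$ means $A(a^\top,b^\top)$. Convexity and \eqref{eq} give
\begin{equation}\label{basic}
0\le A\le H=h-\tau\le|x|,\qquad \frac{H^2}n\le|A|^2\le H^2,\qquad \nabla H=Ax^\top,
\end{equation}
and $\area(\Sigma\cap B_R)\le CR^n$. Since $h\ge\tau$, the origin is interior to $\Omega$, and
\[d(\Sigma):=\dist(0,\Sigma)=\inf_\Sigma h.\]
Unless a measure is indicated, integrals over a hypersurface are taken against the probability measure proportional to $e^{-|x|^2/2}d\mathcal H^n$.

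\subsection{Basic Identities}
The operators
\[\cL=\Delta-\ip{x}{\nabla\,\cdot},\qquad L=\cL+|A|^2+1\]
are symmetric for this measure. Symmetric stability means that $\int fLf\le0$ for all even $f\in C^\infty_c(\Sigma)$ with $\int f=0$. The equation $\Delta x=-H\n$ and the Codazzi equations give the standard identities (see \cite{MR,Gua})
\begin{equation}\label{ids}
\cL x=-x+\tau\n,\qquad L\n=\n,\qquad LH=2H-\tau|A|^2,\qquad LA=2A-\tau A^2 .
\end{equation}
By the product rule,
\begin{equation}\label{xn}
L(x_a\n_b)=\tau\n_a\n_b+2A(a,b).
\end{equation}
In particular $L(x_a\n_b-x_b\n_a)=0$. These are the rotation Jacobi fields.

\begin{lemma}\label{split}
Either $\Omega$ is a half-space, or after a rotation $\Omega=\Omega'\times\R^j$ with $\Omega'$ compact. If $\Sigma$ is closed and $n\ge1$, then $A>0$.
\end{lemma}

\begin{proof}
An unbounded $\Omega$ contains a ray, say with direction $e$, and then $\n_e\le0$. By \eqref{basic} we may integrate $\cL\n_e=-|A|^2\n_e$, which gives $|A|^2\n_e\equiv0$. On each component of $\Sigma$, the strong maximum principle gives $\n_e\equiv0$ or $\n_e<0$. In the second case the component is a hyperplane, so $\Omega$ is a half-space or a slab. Otherwise $\Omega$ splits off the line $\R e$, and we use induction on $n$.

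By the last identity in \eqref{ids} and Hamilton's strong maximum principle \cite{Ham}, $A$ has constant rank. A closed hypersurface has a point where $A>0$.
\end{proof}

\begin{lemma}\label{integral}
Let $\Sigma$ be closed, and set $K(a,b)=\int x_a\n_b$. Then $K$ is symmetric, and
\begin{align}
K(a,b)&=\Big(\int_\Sigma e^{-|x|^2/2}d\mathcal H^n\Big)^{-1}\int_\Omega(\ip ab-x_ax_b)\,e^{-|x|^2/2}dx,\label{Kvol}\\
K(a,a)&=\int \big(A(a,a)+\tau\n_a^2\big),\label{Kpos}\\
2\int\n_b\,A(x^\top,a)&=\tau\int\n_b\ip{x^\top}a.\label{key}
\end{align}
\end{lemma}

\begin{proof}
The first identity is the divergence theorem on $\Omega$. The second is the weighted divergence theorem on $\Sigma$ for the field $\n_aa^\top$. For the third, let $c$ run over an orthonormal basis. Since rotations give Jacobi fields, \eqref{xn} yields
\[0=\sum_c\int(x_b\n_c-x_c\n_b)L(x_c\n_a)=\int\big(\tau\n_a\ip{x^\top}b-2\n_bA(x^\top,a)\big).\]
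Finally, $\int\n_a\ip{x^\top}b=K(b,a)-\int h\,\n_a\n_b$ is symmetric in $a$ and $b$.
\end{proof}

\subsection{Difference of Two Solutions}
The next lemma does not require the two solutions to be close to each other.

\begin{lemma}\label{difference}
Let $\Sigma$ and $\Sigma'$ be closed convex solutions with the same $\tau$, and let $h'$ be the support function of $\Omega'$. Then $f(x)=h'(\n(x))-h(x)$ satisfies $Lf\ge0$ on $\Sigma$.
\end{lemma}

\begin{proof}
By Lemma \ref{split}, both Gauss maps are diffeomorphisms. We use them to regard $f,h,h',A,A'$ as objects on the unit sphere $(S^n,g)$. There $A^{-1}=\nabla^2h+hg$, and likewise for $A'$. Since $\cL\n=-|A|^2\n$ is normal to $S^n$, the chain rule gives $Lf=\tr\big(A^2(\nabla^2f+fg)\big)+f$. By \eqref{eq} we have $f=\tr A'-\tr A$. Hence
\[Lf=\tr\big(A^2A'^{-1}-2A+A'\big)=\tr\big((A-A')A'^{-1}(A-A')\big)\ge0.\qedhere\]
\end{proof}

\subsection{A Global Barrier}

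\begin{lemma}\label{barrier}
Let $c=\frac18$ and $g(s)=s-c-c^2/s$. There is $R_0=R_0(n)\geq1$ such that, if $d(\Sigma)\ge\frac12$, then $\psi=g(H)|x|^7$ satisfies
\[c|x|^7\le\psi\le|x|^8\quad\text{and}\quad L\psi\le-\psi\qquad\text{on }\Sigma\cap\{|x|\ge R_0\}.\]
\end{lemma}

\begin{proof}
We have $H\ge3c$. For $s\ge3c$,
\[\tfrac59s\le g\le s,\qquad 1\le g'\le\tfrac{10}9,\qquad g-sg'\le-c,\qquad g''=-2c^2s^{-3}.\]
This gives the bounds on $\psi$. With \eqref{ids} it also gives
\begin{align*}
L\,g(H)&=g'\,LH+(g-Hg')(1+|A|^2)+g''|\nabla H|^2\\
&\le4g-c|A|^2-2c^2H^{-3}|\nabla H|^2 .
\end{align*}
Next, for $|x|$ large,
\[\cL|x|^7=7|x|^5(n-|x|^2+\tau h)+35|x|^3|x^\top|^2\le-6|x|^7.\]
The product rule now gives
\begin{equation}\label{psi}
|x|^{-7}L\psi\le-2g-c|A|^2-2c^2H^{-3}|\nabla H|^2+28\frac{|\nabla H|}{|x|}.
\end{equation}
Put $H_1=28n/c$. Where $H\ge H_1$, the last term is at most $28H\le c|A|^2$ by \eqref{basic}. Where $H\le H_1$, it is at most
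\[2c^2H^{-3}|\nabla H|^2+98c^{-2}H_1^3|x|^{-2},\]
and the second summand is at most $g$ once $|x|$ is large. In both cases the right side of \eqref{psi} is at most $-g$.
\end{proof}

\begin{corollary}\label{growth}
Let $\Sigma$ be closed with $d(\Sigma)\ge\frac12$, and suppose that $Lf\ge0$ wherever $f>0$. Then
\[f\le C(n)(1+|x|)^8\sup_{\Sigma\cap\overline B_{R_0}}f_+\qquad\text{on }\Sigma.\]
\end{corollary}

\begin{proof}
Suppose that the maximum of $f/\psi$ over $\{|x|\ge R_0\}$ is a positive number $m$ attained at a point with $|x|>R_0$. At that point $Lf\le mL\psi<0$, a contradiction.
\end{proof}

The corollary applies to $\pm f$ when $Lf=0$ or $Lf=f$, and to the function in Lemma \ref{difference}.

\section{Compactness}

We now consider sequences of closed convex solutions $\Sigma_i=\partial\Omega_i$ with $\tau_i\to0$. We often drop the index $i$, and constants are independent of it. Write
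\[l=n-k,\qquad \cC_k=S^k(\sqrt k)\times\R^l\subset\R^{k+1}_z\times\R^l_y.\]

\subsection{The Two Kinds of Limits}

\begin{proposition}\label{dichotomy}
After passing to a subsequence and rotating, one of the following holds.
\begin{enumerate}
\item $\Sigma_i\to\cC_k$ smoothly on compact sets with multiplicity one, for some $1\le k\le n$. In particular $d(\Sigma_i)\to\sqrt k$.
\item $\Omega_i\to\R^n\times\{0\}$ locally in the Hausdorff sense, $d(\Sigma_i)\to0$, and $h\to0$ uniformly on compact sets. The length $t_i(y)$ of the vertical chord of $\Omega_i$ over $y\in\R^n$ satisfies $t_i/\tau_i\to2$ locally uniformly, and
\begin{equation}\label{chord}
t_i(y)\le\tau_i\big(2+o(1)(1+|y|)\big)\qquad\text{for all }y.
\end{equation}
Moreover, $\tau_i\diam(\Sigma_i)^2\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B_\varrho(x_0)$ be a largest ball in $\Omega$. The origin lies in the convex hull of the normals at the contact points, so $\ip{x_0}\n\ge0$ at one of them. There $h\ge\varrho$ and $H\le n/\varrho$. Thus $\varrho-\tau\le n/\varrho$, and the inradii are bounded.

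Pass to a local Hausdorff limit $\Omega_\infty$. By \eqref{basic} and elliptic regularity, the curvature of $\Sigma_i$ and its derivatives are locally bounded. Suppose first that $d(\Sigma_i)$ has a positive limit. Then $\Sigma_i$ converges smoothly to $\partial\Omega_\infty$, a complete embedded self-shrinker with $H>0$ and polynomial area growth. By Colding--Minicozzi \cite[Theorem 0.17]{CM}, such a shrinker is a rotation of some $\cC_k$ with $k\ge1$.

Now let $d(\Sigma_i)\to0$. The pointed limit of $\Sigma_i$, based at the point nearest the origin, is a shrinker with $0\le A\le H$ and with $H=0$ at the base point. By the strong maximum principle it is a hyperplane, say $\R^n\times\{0\}$. Since $\Omega_i$ lies on one side of its tangent planes and has bounded inradius, we may write $\Omega_\infty=\R^n\times[-b,0]$ with $0\le b<\infty$. If $b>0$, then $\R^n\times\{-b\}$ would be a shrinker. So $b=0$.

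Over balls of radius tending to infinity we can therefore write $\Omega_i=\{-v^-(y)\le x_{n+1}\le v^+(y)\}$. The concave functions $v^\pm$ tend to zero in $C^1_{\rm loc}$, and each solves
\[\Delta v-\frac{\nabla^2v(\nabla v,\nabla v)}{1+|\nabla v|^2}-\ip y{\nabla v}+v=\tau\sqrt{1+|\nabla v|^2}.\]
The function $t=v^++v^-$ is positive and concave on these balls, so $t/t(0)\to1$ in $C^1_{\rm loc}$. Add the two equations and integrate over the unit ball. By concavity, the second order terms are bounded in absolute value by $-\Delta t$, whose integral is $o(t(0))$. Hence $t(0)/\tau\to2$. Since $t$ is concave on the whole projection of $\Omega$, \eqref{chord} follows.

Finally let $D=\diam\Sigma$. The principal curvatures are at most $D$, so by Blaschke's rolling theorem $\Omega$ contains a ball of radius $1/D$. Thus $2/D\le\tau(2+o(1)(1+D))$. As $D\to\infty$, this forces $\tau D^2\to\infty$.
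\end{proof}

\subsection{First Order Expansion at a Cylinder}
Suppose that $\Sigma_i\to\cC_k$ with $1\le k\le n-1$, and write $\theta=z/|z|\in S^k$. On $\cC_k$ the operator $L$ is
\[L_0=\tfrac1k\Delta_\theta+\Delta_y-\ip y{\nabla_y}+2 .\]
By separation of variables, among functions of polynomial growth:
\begin{itemize}
\item the solutions of $L_0f=f$ are the linear functions of $\theta$ and $y$;
\item the solutions of $L_0f=0$ are the sums $\ip{Ty}\theta+q(y)$, where $T$ is linear and $q(y)=\ip{Qy}y-\tr Q$ with $Q$ symmetric.
\end{itemize}

Over compact subsets of $\R^l$, we write $\Sigma$ as the graph $|z|=r=\sqrt k+u(\theta,y)$. Set
\[W=(1+r^{-2}|\nabla_\theta u|^2+|\nabla_yu|^2)^{1/2},\qquad \xi=(r^{-2}\nabla_\theta u,\nabla_yu).\]
Then $\n=(\n_z,\n_y)=W^{-1}(\theta-r^{-1}\nabla_\theta u,-\nabla_yu)$, and \eqref{eq} becomes
\begin{equation}\label{graph}
L_0u=\tau W+\frac{u^2}r+\Big(\frac1k-\frac1{r^2}\Big)\Delta_\theta u+\frac{r^{-3}|\nabla_\theta u|^2+\nabla^2u(\xi,\xi)}{W^2}.
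\end{equation}

The matrix $M=\int\n\otimes\n$ converges to $\frac1{k+1}$ times the projection onto $\R^{k+1}$. Let $E_i$ be the span of the eigenvectors belonging to its $l$ smallest eigenvalues, so that $E_i\to\R^l$. We call the sequence {\bf aligned} if the distance from $E_i$ to $\R^l$ is $o(\tau_i)$. After rotations that tend to the identity, we can always arrange $E_i=R^l$, where $R^l:=\{0\}\times\R^l$.

\begin{proposition}\label{expansion}
Let $\Sigma_i\to\cC_k$ be aligned, and put $\rho=\tau^{-1/200}$. For large $i$, we have $|\n_y|\le C\tau(1+|x|)^8$ on $\Sigma$. Also $\Sigma\cap\{|y|\le\rho\}$ is the graph of a function $u$ with
\begin{equation}\label{ubound}
\sum_{j\le3}|\nabla^ju|\le C\tau(1+|y|)^{12}.
\end{equation}
Finally, smoothly on compact sets,
\[\frac u\tau\longrightarrow U(y):=\frac12-\frac{|y|^2-l}4 .\]
\end{proposition}

\begin{proof}
It is enough to prove this along a subsequence of any given subsequence.

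\emph{Step 1: all flat directions bend at the same rate.} Let $a_1,\dots,a_l$ be orthonormal eigenvectors of $M$ spanning $E_i$. We may assume that they converge to an orthonormal basis $\bar a_1,\dots,\bar a_l$ of $\R^l$. The numbers $\nu_j=(\int\n_{a_j}^2)^{1/2}$ are positive because $\Sigma$ is closed.

The functions $\phi_j=\n_{a_j}/\nu_j$ are orthonormal and solve $L\phi_j=\phi_j$. Local elliptic estimates and Corollary \ref{growth} give
\begin{equation}\label{phi}
|\phi_j|\le C(1+|x|)^8,\qquad\int|\nabla\phi_j|^2=\int|A|^2\phi_j^2\le C .
\end{equation}
So they converge, smoothly on compact sets and without loss of $L^2$ norm, to orthonormal solutions of $L_0\phi=\phi$. Each $\phi_j$ is orthogonal to $\n_e$ for all $e\perp E_i$, so the limits are orthogonal to the linear functions of $\theta$. Hence $\phi_j\to\ip{b_j}y$ for an orthonormal basis $b_1,\dots,b_l$ of $\R^l$.

Now apply \eqref{key} with $a=a_j$ and $b=a_p$, and divide by $\tau\nu_p$:
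\[\frac{2\nu_j}\tau\int\phi_p\ip{\nabla\phi_j}{x^\top}=\int\phi_p\ip{x^\top}{a_j}.\]
By \eqref{phi} both integrals pass to the limit. The left one tends to $\delta_{pj}$ and the right one to $\ip{b_p}{\bar a_j}$. Taking $p=j$ shows that $2\nu_j/\tau\to\ip{b_j}{\bar a_j}\ge0$. Taking $p\ne j$ then shows that $\ip{b_p}{\bar a_j}=0$. Therefore $b_j=\bar a_j$ and $2\nu_j/\tau\to1$. Since the sequence is aligned, we obtain
\begin{equation}\label{ny}
|\n_y|\le C\tau(1+|x|)^8\ \text{ on }\Sigma,\qquad \frac{\n_y}\tau\to\frac y2\ \text{ on compact sets}.
\end{equation}

\emph{Step 2: extending the graph.} Let $\eps=\tau+\sup_{|y|\le R_0+1}|u|$, so that $\eps\to0$. Interior estimates for \eqref{graph} give $|\nabla u|\le C\eps$ for $|y|\le R_0$. The components of $z\wedge\n_z$ are rotation Jacobi fields, and $|z\wedge\n_z|=|\nabla_\theta u|/W$ on the graph. By Corollary \ref{growth}, $|z\wedge\n_z|\le C\eps(1+|x|)^8$ on all of $\Sigma$.

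Consider any $s$ for which $\Sigma\cap\{|y|<s\}$ is a graph with $|u|\le\frac12$ and $|\nabla u|\le1$. On this set, the last bound and \eqref{ny} give
\[|\nabla u|\le C\eps(1+|y|)^8,\qquad |u|\le C\eps(1+|y|)^9 .\]
Both right sides are $o(1)$ for $|y|\le2\eps^{-1/100}$, so by continuity the graph extends that far. No other part of $\Sigma$ lies over this region, because the slices of $\Omega$ are convex.

On a ball of radius $(1+|y|)^{-1}$ rescaled to unit size, the drift in \eqref{graph} is bounded, and the leading coefficients are uniformly Lipschitz by \eqref{basic}. Schauder estimates therefore give \eqref{ubound}, with $\eps$ in place of $\tau$, for $|y|\le\eps^{-1/100}$.

\emph{Step 3: the limit.} We may assume that $\tau/\eps\to\hat\tau\in[0,1]$ and that $u/\eps$ converges smoothly on compact sets to a function $\hat U$ of polynomial growth. By \eqref{graph} and \eqref{ny},
\[L_0\hat U=\hat\tau,\qquad\nabla_y\hat U=-\tfrac12\hat\tau y .\]
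The description of the kernel of $L_0$ gives $\hat U=\hat\tau U$. If $\hat\tau=0$, then $\hat U=0$, which contradicts the definition of $\eps$. So $\eps$ is comparable to $\tau$, and the proposition follows.
\end{proof}

For $q(y)=\ip{Qy}y-\tr Q$, Gaussian integration by parts gives
\[\int(|y|^2-l)q^2=2\int q\ip y{\nabla q}=4\int q^2.\]
Hence
\begin{equation}\label{cubic}
\int_{\cC_k}Uq^2=-\frac12\int_{\cC_k}q^2 .
\end{equation}
Uniqueness will follow because this number is nonzero, and instability will follow from its sign.

\section{Rigidity}

\begin{theorem}\label{unique}
Let $1\le k\le n-1$. Let $\Sigma_i$ and $\Sigma_i'$ be closed convex solutions with the same $\tau_i\to0$, both converging to $\cC_k$. Then $\Sigma_i'$ is a rotation of $\Sigma_i$ for all large $i$.
\end{theorem}

\begin{proof}
Suppose not, and pass to a subsequence along which they are never rotations of each other. Rotate so that both sequences are aligned. Their graph functions then satisfy $u'-u=o(\tau)$ on compact sets.

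\emph{Step 1: normalization.} Consider the skew maps $J(z,y)=(Ty,-T^{t}z)$, and let $u'_J$ be the graph function of $e^J\Sigma'$. On the cylinder, the normal velocity of $J$ is $\ip{Ty}\theta$. So near $T=0$ the maps
\[T\longmapsto\int_{\cC_k\cap\{|y|\le1\}}(u'_J-u)\,\theta\otimes y\]
converge in $C^1$ to a map with invertible differential at $0$. Their values at $0$ are $o(\tau)$, so they have zeros of size $o(\tau)$. Replace $\Sigma'$ by the corresponding $e^J\Sigma'$, which is still aligned. Then $w=u'-u$ satisfies
\begin{equation}\label{orth}
\int_{\cC_k\cap\{|y|\le1\}}w\,\theta\otimes y=0 .
\end{equation}

\emph{Step 2: the central region controls the difference.} Let $\sigma=\sup_{|y|\le5R_0}|w|$, and let $f$ be the function on $\Sigma$ from Lemma \ref{difference}. We claim that $f\le\sigma$ on $\Sigma\cap\overline B_{R_0}$.

At a point of this set the normal $\n$ has $|\n_y|\le R_0\tau$, by \eqref{ny}. For this fixed $\n$, the function
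\[\Gamma(y)=\max\{\ip z{\n_z}+\ip y{\n_y}:(z,y)\in\Omega'\}\]
is concave, and its maximum is $h'(\n)$. By Proposition \ref{expansion}, for $|y|=5R_0$ we have
\[\Gamma(y)-\Gamma(0)\le\tau\Big(-\tfrac{25}4R_0^2+5R_0^2+o(1)\Big)<0 .\]
So $h'(\n)$ is attained at a point of $\Sigma'$ with $|y|<5R_0$. That point is within distance $\sigma$ of $\Sigma$, which proves the claim.

Lemma \ref{difference} and Corollary \ref{growth} now give $f\le C\sigma(1+|x|)^8$ on all of $\Sigma$. The same holds with $\Sigma$ and $\Sigma'$ exchanged. In particular $\sigma>0$, since otherwise the two support functions would agree.

Let $x\in\Sigma$ and $x'\in\Sigma'$ lie over the same point $(\theta,y)$ with $|y|\le\rho$. Then $w/W=\ip{x'-x}{\n(x)}\le f(x)$. Together with the exchanged inequality, this gives
\begin{equation}\label{wbound}
|w|\le C\sigma(1+|y|)^8\qquad\text{for }|y|\le\rho .
\end{equation}

\emph{Step 3: the quadratic obstruction.} Subtracting the two equations \eqref{graph} gives
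\begin{equation}\label{weq}
L_0w=\tau\big(c_0w+\ip{c_1}{\nabla w}+\ip{c_2}{\nabla^2w}\big).
\end{equation}
By \eqref{ubound}, the coefficients $c_j$ and their first derivatives are bounded by $C(1+|y|)^{12}$ for $|y|\le\rho$. Since $u/\tau$ and $u'/\tau$ both tend to $U$, which does not depend on $\theta$, the operator in parentheses converges on compact sets to
\[2k^{-1/2}U+2k^{-3/2}U\Delta_\theta .\]
By \eqref{wbound} and Schauder estimates at scale $(1+|y|)^{-1}$,
\[|\nabla w|+|\nabla^2w|\le C\sigma(1+|y|)^{10}\qquad\text{for }|y|\le\rho/2.\]
Along a subsequence, $w/\sigma$ therefore converges in $C^2_{\rm loc}$ to a solution of $L_0q=0$ of polynomial growth. It is nonzero by the definition of $\sigma$. By \eqref{orth} it has the form $q=\ip{Qy}y-\tr Q$.

Let $\chi(y)$ be a standard cutoff equal to $1$ for $|y|\le\rho/4$ and to $0$ for $|y|\ge\rho/2$. Since $L_0q=0$,
\[\int_{\cC_k}\chi q\,L_0w=\int_{\cC_k}w\,L_0(\chi q)=O(\sigma e^{-\rho^2/40})=o(\sigma\tau).\]
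Insert \eqref{weq} and divide by $\sigma\tau$. Dominated convergence gives $\int Uq^2=0$, which contradicts \eqref{cubic}.
\end{proof}

For $k=n$, the operator $L_0=\frac1n\Delta_\theta+2$ is invertible. As in \cite{Sun}, the implicit function theorem then shows that if $\Sigma_i\to\cC_n$, then $\Sigma_i$ is the round sphere for large $i$.

\section{Existence and Shape}

Fix $1\le k\le n-1$. In this section $y$ and $r$ denote $|y|$ and $|z|$. An $O(k+1)\times O(l)$-invariant hypersurface is described by a curve $(y,r)$ with unit tangent $(\cos\varphi,-\sin\varphi)$ and curvature $\kappa=\dot\varphi$, where the dot denotes the arclength derivative. We have $h=y\sin\varphi+r\cos\varphi$, and \eqref{eq} reads
\begin{equation}\label{ode}
\kappa+(l-1)\frac{\sin\varphi}y+k\frac{\cos\varphi}r=h-\tau .
\end{equation}
Where the curve is a graph $r(y)$, this is
\begin{equation}\label{odegraph}
\frac{r''}{1+r'^2}+\Big(\frac{l-1}y-y\Big)r'+r-\frac kr=\tau\sqrt{1+r'^2}.
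\end{equation}

\subsection{Shooting}

\begin{proposition}\label{exist}
For all small $\tau>0$ there is a closed convex $O(k+1)\times O(l)$-invariant solution, and these solutions converge to $\cC_k$ as $\tau\to0$.
\end{proposition}

\begin{proof}
We allow $\tau=0$ in this proof. Let $r_\tau\ge\sqrt k$ solve $r-k/r=\tau$. For $r_0>r_\tau$, take the regular solution of \eqref{ode} with $(y,r,\varphi)=(0,r_0,0)$ at the initial point. It depends smoothly on $r_0$ and $\tau$, and its initial curvature is $(r_0-k/r_0-\tau)/l>0$. Follow it as long as $\kappa>0$, $\varphi<\pi/2$ and $r>0$. This arc has finite length, because $\varphi$ increases along it.

At the endpoint we cannot have $r>0$, $\varphi=\pi/2$ and $\kappa=0$ all at once, since a vertical line would then solve the same initial value problem. So there are three possible endings:
\[\text{(I)}\ r>0,\ \varphi=\tfrac\pi2,\ \kappa>0;\qquad\text{(II)}\ r>0,\ \varphi<\tfrac\pi2,\ \kappa=0;\qquad\text{(III)}\ r\to0 .\]

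Put $R=y\cos\varphi-r\sin\varphi$ and $\alpha=R-(l-1)\frac{\cos\varphi}y+k\frac{\sin\varphi}r$. Differentiating \eqref{ode} gives
\begin{equation}\label{kappa}
\dot\kappa=\alpha\kappa+\sin\varphi\cos\varphi\Big(\frac{l-1}{y^2}-\frac k{r^2}\Big).
\end{equation}
The last bracket has negative derivative. So if $\dot\kappa=0$ at an ending of type (II), then $\ddot\kappa<0$ there, which is impossible as $\kappa>0$ before. Thus $\dot\kappa<0$ at such an ending. It follows that (I) and (II) are both open conditions on $(r_0,\tau)$.

\emph{Type (II) occurs for $r_0=r_*:=\sqrt{k+1/2}$ and small $\tau$.} By openness it suffices to treat $\tau=0$. Let $\omega=y^{l-1}r^ke^{-(y^2+r^2)/2}$, so that $\dot\omega=-\alpha\omega$. Define
\[\cW=\omega\,(yr\kappa-h\sin\varphi\cos\varphi)=\omega\,y^2\cos^2\varphi\;\dot\zeta,\qquad\text{where }\zeta=\frac{r\sin\varphi}{y\cos\varphi}.\]
A computation from \eqref{ode} and \eqref{kappa} gives
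\[\dot\cW=\omega R\,(\tau-2\kappa)\sin\varphi\cos\varphi .\]
Initially $\cW=0$ and $\zeta=1/(2l)<1$. While $\zeta<1$ we have $R>0$. So $\cW$ is decreasing and negative, and hence $\zeta$ decreases. Therefore $\zeta<1$ on the whole arc, and $\cW$ has a negative limit at the endpoint. This limit would be positive for type (I). It would be zero for type (III), since $\kappa\le h$ is bounded. So the type is (II).

\emph{Type (I) occurs for fixed $\tau>0$ and $r_0$ close to $r_\tau$.} As $r_0\to r_\tau$, the quotient $(r(y)-r_\tau)/(r_0-r_\tau)$ converges on compact sets to the even solution of
\[v''+\Big(\frac{l-1}y-y\Big)v'+\beta v=0,\qquad v(0)=1,\qquad \beta=1+\frac k{r_\tau^2}\in(1,2).\]
Writing $v=\sum v_jy^{2j}$, we find $(2j+2)(2j+l)v_{j+1}=(2j-\beta)v_j$. So $v_j<0$ for all $j\ge1$, which gives $v''<0$, and $-v'$ grows faster than any exponential. Hence $v''/v'>4$ at arbitrarily large values of $y$.

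Given $Y$, it follows that for $r_0$ close enough to $r_\tau$ the arc reaches a point with $y\ge Y$, $r>1$ and $\kappa>4\sin\varphi$. While this last inequality holds, $|dr/d\varphi|\le\frac14$, and so $r\ge\frac12$. Suppose that it first fails at some point of the arc or at its endpoint. There \eqref{ode} gives $\sin\varphi\le C(n)/y$, and hence $\alpha\ge y/2-C(n)$. By \eqref{kappa},
\[\dot\kappa-4\kappa\cos\varphi\ge\sin\varphi\,\big(4(\alpha-4)-4k\big)>0\]
if $Y$ is large. This is impossible at a first zero of $\kappa-4\sin\varphi$. So the type is (I).

By connectedness, some $r_0\in(r_\tau,r_*)$ has type (III). The terms on the left of \eqref{ode} are nonnegative and their sum is bounded. So $\kappa$ is bounded and $\cos\varphi=O(r)$. The arc therefore generates a closed convex $C^{1,1}$ hypersurface that solves \eqref{eq} almost everywhere, and it is smooth by elliptic regularity.

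Along $y=0$ we have $h=|x|=r_0\in(\sqrt k,\sqrt{k+1/2})$ and $\n=(\theta,0)$. This excludes alternative (2) of Proposition \ref{dichotomy} as $\tau\to0$, and it identifies every limit in alternative (1) as $\cC_k$.
\end{proof}

We denote these solutions by $\cO_k(\lambda)$. By symmetry they are aligned.

\subsection{The Ellipsoidal Limit}
The profile of $\cO_k$ is the graph of a concave decreasing function $r$ on an interval $[0,y_*]$, with $r(y_*)=0$ and $y_*\to\infty$. Put
\[G(y)=\frac{k-r(y)^2}{y^2},\qquad\text{so that}\quad G(y_*)=\frac k{y_*^2}.\]

\begin{proposition}\label{shape}
We have
\[\lim_{Y\to\infty}\ \limsup_{\tau\to0}\ \sup_{[Y,y_*]}\Big|\frac G\tau-\frac{\sqrt k}2\Big|=0.\]
In particular, $\tau y_*^2\to2\sqrt k$ and $\tau\diam(\cO_k)^2\to8\sqrt k$.
\end{proposition}

\begin{proof}
Let $p=-r'$, so that $p,p'\ge0$. Equation \eqref{odegraph} can be written as
\begin{equation}\label{G}
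y^3G'=2r\Big(\tau\sqrt{1+p^2}+\frac{p'}{1+p^2}+(l-1)\frac py\Big)\ge0 .
\end{equation}
For fixed $Y$, Proposition \ref{expansion} gives
\begin{equation}\label{GY}
\frac{G(Y)}\tau\to\frac{\sqrt k}2\Big(1-\frac{l+2}{Y^2}\Big).
\end{equation}
Take $Y$ large enough that this limit is positive. Since $G$ is increasing, it remains to bound $G(y_*)$ from above.

Fix $0<\eps<\frac12$. We claim that, for small $\tau$,
\begin{equation}\label{slope}
p(y)\le C_\eps\,\frac y{y_*^2}\qquad\text{whenever }y\ge Y\text{ and }r(y)\ge\eps .
\end{equation}
For $y\le y_*/2$, concavity and $0\le G\le G(y_*)$ give
\[p(y)\le\frac{r(y)-r(2y)}y\le\frac{k-r(2y)^2}{\eps y}\le\frac{4ky}{\eps y_*^2}.\]
For $y\ge y_*/2$, suppose that $\sin\varphi\ge\Lambda/y_*$ at a point with $r\ge\eps$. If $\Lambda=\Lambda(n,\eps)$ is large, then \eqref{ode} gives $\kappa\ge\frac14y_*\sin\varphi$ from that point on, as long as $r\ge\eps/2$. So $|dr/d\varphi|\le4/y_*$. The curve then becomes vertical before $r$ drops to $\eps/2$, which contradicts strict convexity. This proves \eqref{slope}.

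Define $y_\eps$ by $r(y_\eps)=\eps$. Integrate \eqref{G} from $Y$ to $y_\eps$, treating the term $p'/y^3$ by parts. Using \eqref{slope}, we get
\[\Big(1-\frac{\eps^2}k\Big)G(y_*)\le G(y_\eps)\le G(Y)+\frac{C_\eps}{Y^2}\big(\tau+G(y_*)\big),\]
where $C_\eps$ does not depend on $Y$. Absorb the last term and use \eqref{GY}. Letting $\tau\to0$, then $Y\to\infty$, then $\eps\to0$ gives $\limsup G(y_*)/\tau\le\sqrt k/2$. The statement on the diameter follows because $r$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Propositions \ref{exist} and \ref{shape} and Lemma \ref{split}.

If part (2) failed along a sequence $\tau_i\to0$, then by Proposition \ref{dichotomy} a subsequence of the counterexamples would converge, after rotation, to some $\cC_k$. For $k=n$ they would eventually be round. For $k<n$, Theorem \ref{unique} shows that they would eventually be rotations of $\cO_k(-\tau_i)$. Both conclusions are contradictions. Finally, the solutions in the list are distinct, because their distances from the origin tend to the distinct numbers $\sqrt1,\dots,\sqrt n$.
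\end{proof}

\section{Applications}

\subsection{The Rigidity Threshold}

\begin{proof}[Proof of Theorem \ref{threshold}]
There are no non-round closed convex solutions with $\lambda\ge0$, by \cite{Hui,Hei1}. Fix $0<\eta<1$. For small $\tau>0$, every non-round closed convex solution satisfies
\[\tau\diam(\Sigma)^2\ge8-\eta.\]
For collapsed solutions this follows from Proposition \ref{dichotomy}(2). For the others it follows from Theorem \ref{main} and Proposition \ref{shape}. Hence $\delta_D\le-(8-\eta)/D^2$ for large $D$.

On the other hand, $\cO_1(\lambda)$ with $\lambda=-(8+\eta)/D^2$ has diameter at most $D$ when $D$ is large. So $\delta_D\ge-(8+\eta)/D^2$.
\end{proof}

\subsection{Instability}

\begin{proof}[Proof of Theorem \ref{stable}]
By Lemma \ref{split}, $\Sigma=\Sigma'\times\R^j$, where $\Sigma'$ is closed or is the pair of points $\{\pm\tau\}$. An even, mean zero function on $\Sigma'$ with $\int fLf>0$ gives such a function on $\Sigma$ after multiplication by a wide even cutoff on $\R^j$. So it suffices to show that, along any sequence of non-round closed symmetric convex solutions with $\tau\to0$, a subsequence is unstable. We treat the two cases of Proposition \ref{dichotomy}.

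\emph{Cylindrical limit.} Here $k<n$, and we may assume that the sequence is aligned. By Proposition \ref{expansion}, on compact sets
\[|A|^2=\frac k{r^2}+o(\tau)=1-\frac{2\tau}{\sqrt k}U+o(\tau).\]
Moreover $(|A|^2-1)/\tau$ is bounded on $\Sigma$ by a fixed polynomial in $|x|$. For $|y|\le\rho$ this follows from \eqref{ubound}. Elsewhere it follows from $|A|\le|x|$ and $\tau^{-1}\le|x|^{200}$.

Let $q=|y|^2-l$. By \eqref{ids},
\[\cL q=-2q+2\tau\ip y{\n_y}-2|\n_y|^2 .\]
By \eqref{ny}, the last two terms are $O(\tau^2)$ times a polynomial. Integrating shows that $\bar q=\int q$ is $O(\tau^2)$. Using \eqref{cubic}, we get
\[\int(q-\bar q)L(q-\bar q)=\int(|A|^2-1)q^2+O(\tau^2)=\frac\tau{\sqrt k}\int_{\cC_k}q^2+o(\tau)>0 .\]
Since $q-\bar q$ is even and has mean zero, $\Sigma$ is unstable.

\emph{Collapsed limit.} Let $e$ be a horizontal unit vector. By Proposition \ref{dichotomy}(2) and dominated convergence,
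\[\frac1\tau\int_\Omega(1-x_e^2)e^{-|x|^2/2}dx\longrightarrow2\int_{\R^n}(1-y_e^2)e^{-|y|^2/2}dy=0 .\]
The Gaussian area of $\Sigma$ is bounded below, so $K(e,e)=o(\tau)$ by \eqref{Kvol}. By \eqref{Kpos}, $K$ is positive definite. It therefore has a unit eigenvector $a$ with eigenvalue $0<\beta<\tau/4$.

The components of $\Phi=x_a\n-\beta a$ are even and have mean zero. By \eqref{xn} and \eqref{Kpos},
\begin{align*}
\int\ip\Phi{L\Phi}&=\tau\beta-2\beta\int\big(\tau\n_a^2+2A(a,a)\big)+\beta^2\int(1+|A|^2)\\
&\ge\tau\beta-4\beta^2>0 .
\end{align*}
So one of the components of $\Phi$ violates stability.
\end{proof}

\begin{thebibliography}{dCRR}

\bibitem[ADS]{ADS} S. Angenent, P. Daskalopoulos and N. \v Se\v sum, \emph{Uniqueness of two-convex closed ancient solutions to the mean curvature flow}, Ann. of Math. 192 (2020).

\bibitem[BCJ]{BCJ} M. Barchiesi, F. Cagnetti and V. Julin, \emph{Double-arc rearrangement and the symmetric isoperimetric problem in Gauss space}, arXiv:2610.15133.

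\bibitem[Bar]{Bar} F. Barthe, \emph{An isoperimetric result for the Gaussian measure and unconditional sets}, Bull. London Math. Soc. 33 (2001).

\bibitem[Cha]{Cha} J.-E. Chang, \emph{1-dimensional solutions of the $\lambda$-self shrinkers}, Geom. Dedicata 189 (2017).

\bibitem[CLW]{CLW} Q.-M. Cheng, J. Lai and G. Wei, \emph{Examples of compact embedded convex $\lambda$-hypersurfaces}, arXiv:2205.00128.

\bibitem[CIM]{CIM} T. H. Colding, T. Ilmanen and W. P. Minicozzi II, \emph{Rigidity of generic singularities of mean curvature flow}, Publ. Math. IH\'ES 121 (2015).

\bibitem[CM]{CM} T. H. Colding and W. P. Minicozzi II, \emph{Generic mean curvature flow I; generic singularities}, Ann. of Math. 175 (2012).

\bibitem[dCRR]{dCRR} M. do Carmo, M. Ritor\'e and A. Ros, \emph{Compact minimal hypersurfaces with index one in the real projective space}, Comment. Math. Helv. 75 (2000).

\bibitem[DH1]{DH1} W. Du and R. Haslhofer, \emph{On uniqueness and nonuniqueness of ancient ovals}, arXiv:2105.13830.

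\bibitem[DH2]{DH2} W. Du and R. Haslhofer, \emph{Hearing the shape of ancient noncollapsed flows in $\R^4$}, Comm. Pure Appl. Math. 77 (2024).

\bibitem[Gua]{Gua} Q. Guang, \emph{Gap and rigidity theorems of $\lambda$-hypersurfaces}, Proc. Amer. Math. Soc. 146 (2018).

\bibitem[Ham]{Ham} R. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. 24 (1986).

\bibitem[Hei1]{Hei1} S. Heilman, \emph{Symmetric convex sets with minimal Gaussian surface area}, Amer. J. Math. 143 (2021).

\bibitem[Hei2]{Hei2} S. Heilman, \emph{Convex cylinders and the symmetric Gaussian isoperimetric problem}, arXiv:2204.12003.

\bibitem[Hui]{Hui} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990).

\bibitem[Lee]{Lee} T.-K. Lee, \emph{Convexity of $\lambda$-hypersurfaces}, arXiv:2104.05464.

\bibitem[MR]{MR} M. McGonagle and J. Ross, \emph{The hyperplane is the only stable, smooth solution to the isoperimetric problem in Gaussian space}, Geom. Dedicata 178 (2015).

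\bibitem[Mil]{Mil} E. Milman, \emph{The symmetric Gaussian isoperimetric problem in the plane}, arXiv:2611.12456.

\bibitem[Sun]{Sun} A. Sun, \emph{Compactness and rigidity of $\lambda$-surfaces}, arXiv:1804.09316.

\bibitem[Via]{Via} C. Viana, \emph{Isoperimetry and volume preserving stability in real projective spaces}, arXiv:1907.09445.

\end{thebibliography}

\end{document}
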